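\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Jung's problem for wild extensions in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the singularities that appear when a regular local ring is normalized in a finite, possibly wildly ramified, extension of its quotient field.

Let $A$ be an excellent local domain of positive dimension with quotient field $K$, and let $\nu$ be a valuation of $K$ dominating $A$. Let $L$ be a finite extension of $K$ and $\nu^*$ an extension of $\nu$ to $L$. The characteristic is arbitrary, and $L/K$ may be inseparable. A {\it model} of $K$ is a local ring with quotient field $K$ which contains $A$, is essentially of finite type over $A$, and is dominated by $\nu$. Models of $L$ are defined in the same way using $\nu^*$. Further conventions are collected in Section \ref{SecPre}.

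\subsection{Jung's problem.}

\begin{Definition}\label{DefToric}
A Noetherian local ring $T$ of dimension $n$ is {\it toric} if there are an $n$ dimensional simplicial cone $\sigma\subset\QQ^n$ and a homomorphism $\psi$ from $Q=\sigma\cap\ZZ^n$ to the multiplicative monoid of $T$ such that $\psi(Q\setminus 0)$ generates $m_T$. We call $\psi$ a {\it chart}.
\end{Definition}

These are the simplicial toric singularities of Kato \cite{K}. If $T$ contains a field, then $\hat T\cong (T/m_T)[[Q]]$. We study two questions.

\begin{enumerate}
\item[(J1)] {\it Is there a regular model $R$ of $K$ such that all local rings of $L$ lying over $R$ are toric?}
\item[(J2)] {\it Is every model of $L$ dominated by a regular model which lies over a toric model of $K$?}
\end{enumerate}

One cannot ask for both rings to be regular, even for complex surfaces \cite{Ab3}.

For algebraic local rings in characteristic zero, (J1) is answered by making the discriminant a normal crossings divisor. This is the basis of Jung's method of resolution \cite{J}. In the same setting (J2) follows from Cutkosky's local monomialization (\cite{C1}, \cite{CP}). Neither argument works in characteristic $p$. The local Galois groups over a normal crossings divisor need not be solvable \cite{Ab1}, and local monomialization is false \cite{C2}.

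Piltant \cite{P} studied (J1) for surfaces in characteristic $p$, at the center of a given $\nu^*$. He solved it for defectless extensions and for extensions of degree $p$. For separable extensions in dimension two, (J2) comes from the monomial blowups of \cite[Section 7]{CP} and, over excellent rings, of \cite[Propositions 3.1 and 3.2]{C3}. In dimension three, Cossart's normal form of a function \cite{Co} applies to purely inseparable extensions of degree $p$. We know of no published result in dimension at least three which allows extensions of arbitrary degree and defect.

\subsection{Statement of the results.}

For threefolds we answer both questions along all valuations except those of one type.

\begin{Theorem}\label{ThmThree}
Suppose that $\dim A=3$, and that either $\nu$ has rational rank at least $2$ or the residue field of $\nu$ is transcendental over $A/m_A$. Then (J1) and (J2) have positive answers for every finite extension $L/K$.
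\end{Theorem}

This is a case of a theorem in arbitrary dimension. Let $0=\mathfrak P_0\subset\cdots\subset\mathfrak P_\ell$ be the primes of the valuation ring $V_\nu$, and put $\pp_i=\mathfrak P_i\cap A$. After replacing $A$ with a model we may assume that
\begin{equation}\label{eqAlg}
V_\nu/\mathfrak P_i\mbox{ is algebraic over }A/\pp_i\mbox{ for all }i.
\end{equation}
The ring $(V_\nu/\mathfrak P_{i-1})_{\mathfrak P_i}$ is a valuation ring of rank one. Let $r_i$ be its rational rank, and let $n_i=\dim (A/\pp_{i-1})_{\pp_i}$. These numbers do not depend on the model, and $1\le r_i\le n_i$ by Abhyankar's inequality \cite{Ab2}.

We write $\mathrm{LU}(d)$ for the following form of embedded local uniformization.

\begin{quote}
Let $C$ be a local domain of dimension $d$, essentially of finite type over $A$, and dominated by a rank one valuation of its quotient field with algebraic residue extension. Then finitely many given nonzero elements of this field are units times Laurent monomials in a regular system of parameters of some regular model of $C$.
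\end{quote}

This is a theorem for $d\le 3$, by resolution of excellent threefolds \cite{CoP} and embedded resolution of excellent surfaces \cite{CJS}.

\begin{Theorem}\label{ThmMain}
Suppose that $n_i\le r_i+1$ and that $\mathrm{LU}(n_i)$ holds, for $1\le i\le\ell$. Then (J1) and (J2) have positive answers for every finite extension $L/K$.
\end{Theorem}

Theorem \ref{ThmMain} is thus unconditional in every dimension when all $n_i\le 3$. There is no bound on $\sum(n_i-r_i)$ and no hypothesis on the defect of $\nu^*/\nu$.

We do not settle the problem for threefolds completely. The valuations of rational rank one with algebraic residue extension are not covered by our method, and we make no claim about them. We also do not patch the local models into a global one.

\subsection{The method.}

Suppose that $\nu$ has rank one and rational rank $\dim A-1$. We show that the suitably normalized valuations lying below $\nu$ form a segment, and that each rational point of this segment determines toric models. Restriction from $L$ to $K$ maps the segment of $\nu^*$ onto a final part of the segment of $\nu$, and the models at corresponding points lie over one another. We choose a point at which one of the two models is regular. No monomial form of the extension is needed, which is why the defect does no harm. This is carried out in Section \ref{SecOne}, and Section \ref{SecHigh} treats higher rank.

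The segment is a version of Mac Lane's chains of inductive valuations \cite{M} and of the segments in the valuative tree of Favre and Jonsson \cite{FJ}. Our use of Zariski's Main Theorem to recognize that one model lies over another follows \cite{CP} and \cite{C3}. The passage to higher rank is modeled on the reduction of local uniformization to rank one by Novacoski and Spivakovsky \cite{NS}.

\section{Notation and Preliminaries}\label{SecPre}

\subsection{Models.}
We assume (\ref{eqAlg}) from now on. It is inherited by all models. By the dimension formula, all models of $K$ and of $L$ have dimension $n=\dim A$. For a subring $C$ of $V_\nu$, we write $C_\nu$ for its localization at the center of $\nu$. A local ring of $L$ {\it lies over} a normal local ring $R$ of $K$ if it is the localization of the integral closure of $R$ in $L$ at a maximal ideal. Each such ring is dominated by an extension of $\nu$ when $R$ is a model.

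\subsection{Triangular pairs.}
A toric ring is a normal domain, and its chart takes nonzero values \cite[Theorems 3.2 and 4.1]{K}. So the chart extends to a homomorphism from $\ZZ^n$ to the multiplicative group of the quotient field. We call its values {\it monomials}. A toric ring whose monoid is isomorphic to $\NN^n$ is regular.

\begin{Definition}\label{DefPair}
A {\it triangular pair} consists of toric models $R\subset T$ of $K$ and $L$, with charts $\varphi:P\to R$ and $\psi:Q\to T$, a numbering of the rays of both cones, and monomials $u_i\in m_R$, $x_i\in m_T$ with exponents on the $i$-th rays, such that
\begin{equation}\label{eqTri}
u_i\in T^\times x_i+I_{i-1}\quad\mbox{for }1\le i\le n.
\end{equation}
Here $I_j$ is the ideal generated by the $\psi(m)$ for which $m\in Q$ has a positive coordinate on one of the first $j$ rays. The pair has {\it type 1} if $P\cong\NN^n$ and {\it type 2} if $Q\cong\NN^n$.
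\end{Definition}

\begin{Lemma}\label{LemOver}
If $(R,T)$ is a triangular pair, then $T$ lies over $R$.
\end{Lemma}

\begin{proof}
We have $I_j\subset\sqrt{(x_1,\ldots,x_j)}$ and $I_n=m_T$. By (\ref{eqTri}) and induction, every $x_i$ is in $\sqrt{m_RT}$. Hence $m_RT$ is $m_T$-primary. The residue field extension is finite by (\ref{eqAlg}). Since $T$ is normal and essentially of finite type over $R$, Zariski's Main Theorem gives the conclusion.
\end{proof}

For (J1) we must treat all extensions of $\nu$ together. Our existence statements for pairs of type 1 are therefore to be read for a finite family of extensions $(L,\nu^*)$, with the same $R$ and $\varphi$ for all members. Whenever a choice in $K$ depends on the extension, it will only have to be sufficiently large or sufficiently divisible. So we write the proofs for one member.

\subsection{Monomial valuations.}
Let $R$ be a regular local ring with regular parameters $y_1,\ldots,y_n$. Every nonzero $f\in R$ has an {\it expansion} as a finite sum $\sum c_my^m$, with distinct exponents $m\in\NN^n$ and units $c_m$. Give the $y_i$ positive real weights. The least weight of a term is independent of the expansion, and defines the {\it monomial valuation} with these weights (see \cite[Section 2.4]{MN}). A nontrivial Laurent monomial of weight zero has residue transcendental over $R/m_R$. By continuity, the same formula defines a valuation for nonnegative weights.

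\subsection{Cones.}
Suppose that $\nu$ has rank one and rational rank $r$, and let $\Gamma_\QQ\subset\RR$ be the $\QQ$-span of its value group. A {\it positive cone} is a cone $\tau\subset\Gamma_\QQ$ spanned over $\QQ_{\ge0}$ by $r$ linearly independent positive elements. A statement holds {\it for large} $\tau$ if it holds for all positive cones containing a certain finite set of positive elements. We use the following consequence of Perron's algorithm (\cite{Z}, \cite{E}).

\begin{Lemma}\label{LemPerron}
Let $\Lambda$ be a lattice of rank $r$ in $\Gamma_\QQ$. Every finite set of positive elements of $\Gamma_\QQ$ lies in a positive cone spanned by a basis of $\Lambda$.
\end{Lemma}

\section{Valuations of rank one}\label{SecOne}

Throughout this section, $\nu$ has rank one and rational rank $r\ge n-1$, and $\mathrm{LU}(n)$ holds. The additional conclusions in the next theorem will be needed in Section \ref{SecHigh}.

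\begin{Theorem}\label{ThmOne}
Let $B$ be a model of $L$ and let $F\subset L^\times$ be finite. There are triangular pairs $(R,T)$ of either type such that $T$ dominates $B$ and the following hold, with $h=u_1\cdots u_r$.
\begin{enumerate}
\item[1)] $u_i/x_i$ is a unit of $T$ for $i\le r$. Each element of $F$ has a positive power which is a unit of $T$ times a Laurent monomial in $x_1,\ldots,x_r$.
\item[2)] $R[1/h]$ is a localization of $A$, and $T[1/h]$ is a localization of $B$.
\item[3)] Inverting the first $r$ rays in $P$ or in $Q$ gives a monoid isomorphic to $\ZZ^r\oplus\NN^{n-r}$.
\end{enumerate}
\end{Theorem}

By 1), the elements of $F$ are units of $T[1/h]$. Since $T\cap K=R$, those lying in $K$ are units of $R[1/h]$.

The case $n=r$ is easy and is treated at the end of the section. Until then we assume $n=r+1$.

\subsection{A sequence of regular models.}

A regular model $R$ with regular parameters $z_1,\ldots,z_r,v$ is {\it prepared} if the $\nu(z_i)$ are linearly independent over $\QQ$. We construct a {\it transform} of such a model.

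Let $e>0$ be least such that $e\nu(v)=\nu(z^k)$ for some $k\in\ZZ^r$, and put $\theta=v^ez^{-k}$. The Laurent monomials in $z,v$ of value zero are the powers of $\theta$. By Lemma \ref{LemPerron}, the group generated by the $\nu(z_i)$ and $\nu(v)$ has a basis of positive elements whose cone contains these values. Let $z'_1,\ldots,z'_r$ be the Laurent monomials in $z,v$ which have these basis elements as values and in which the exponent of $v$ lies in $[0,e)$. Put
$$
R'=R[\theta,z'_1,\ldots,z'_r]_\nu .
$$
Lift the minimal polynomial over $R/m_R$ of the residue of $\theta$ to a monic polynomial over $R$, and let $v'$ be its value at $\theta$. Each of $z_1,\ldots,z_r,v$ is a power of the unit $\theta$ times a nontrivial monomial in $z'$. So $m_{R'}=(z',v')$. As $\dim R'=r+1$, the model $R'$ is regular and prepared.

Apply $\mathrm{LU}(n)$ to a finite set containing $r$ elements with independent values, and then take a transform. This shows that {\it every model is dominated by a prepared model in which finitely many given nonzero elements are units times Laurent monomials in $z_1,\ldots,z_r$.}

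Fix a prepared model $R_0$ and form a sequence of transforms
$$
R_0\subset R_1\subset R_2\subset\cdots,
$$
with parameters $z^{(j)},v_j$ in $R_j$. In constructing $v_{j+1}$ we always lift the coefficients to the first $R_i$ which has the same residue field as $R_j$. Let $\Gamma_j$ be the group generated by the $\nu(z_i^{(j)})$, and let $h_0=\prod_i z^{(0)}_i$.

Each $z^{(0)}_i$ is a unit of $R_j$ times a monomial in $z^{(j)}$. Hence a power of each $z_i^{(j)}$ is a unit of $R_j$ times a Laurent monomial in $z^{(0)}$. In particular the $z_i^{(j)}$ are units of $R_j[1/h_0]$, and $R_{j+1}$ is a localization of a subring of $R_j[1/h_0]$. Clearing denominators, induction gives
\begin{equation}\label{eqFrac}
R_j[1/h_0]=\{a/b\mid a,b\in R_0[1/h_0],\ b\in R_j^\times\}.
\end{equation}

\subsection{The segment below $\nu$.}

A real valuation $w$ of $K$ {\it lies below $\nu$} on a prepared model $R$ if $0\le w(f)\le\nu(f)$ for all nonzero $f\in R$ and $w(z_i)=\nu(z_i)$ for all $i$. The inequality $w\le\nu$ then holds on $R[1/z_1\cdots z_r]$.

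\begin{Lemma}\label{LemStep}
Suppose that $w$ lies below $\nu$ on $R$.
\begin{enumerate}
\item[1)] If $w(v)<\nu(v)$, then $w$ is monomial in $z,v$.
\item[2)] If $w(v)=\nu(v)$, then $w$ lies below $\nu$ on the transform $R'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Units of $R$ have $w$-value zero. In case 1), consider the terms of least $w$-value in an expansion of $f$. Their exponents of $v$ are distinct, since the $w(z_i)$ are independent. Write their sum as $f_0(1+\xi)$, where $f_0$ is the term with the least exponent of $v$. Then $\xi\in R[1/z_1\cdots z_r]$, $w(\xi)\ge0$ and $\nu(\xi)>0$. Thus $0\le w(1+\xi)\le\nu(1+\xi)=0$, and $w(f)=w(f_0)$.

In case 2), $w$ and $\nu$ agree on Laurent monomials in $z,v$. So $0\le w\le\nu$ on the subring $R[\theta,z']$ of $R[1/z_1\cdots z_r]$. The elements which are inverted in forming $R'$ therefore have $w$-value zero, and the inequalities persist on $R'$.
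\end{proof}

Put $s_0=0$, $s_{j+1}=s_j+\nu(v_j)$ and $s_\infty=\sup s_j$. Note that $s_j\in\Gamma_j$. For $s_j\le s\le s_{j+1}$, let $\nu_s$ be the monomial valuation on $R_j$ with
$$
\nu_s(z_i^{(j)})=\nu(z_i^{(j)}),\qquad \nu_s(v_j)=s-s_j.
$$
It lies below $\nu$ on $R_j$, hence on $R_0$. The two definitions at $s=s_{j+1}$ agree. Indeed, the one made on $R_j$ lies below $\nu$ on $R_{j+1}$ by 2) of Lemma \ref{LemStep}. It gives $v_{j+1}$ the value zero because the residue of $\theta$ is transcendental, so 1) of the lemma applies.

The valuations $\nu_s$ are pairwise distinct, as is seen from their values on the $v_j$. For $0\ne f\in R_0$, the function $s\mapsto\nu_s(f)$ on $[0,s_\infty)$ is continuous and piecewise linear with slopes in $\NN$, and is bounded by $\nu(f)$. Lemma \ref{LemStep} gives the following alternative for every $w$ which lies below $\nu$ on $R_0$:
\begin{equation}\label{eqAlt}
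\begin{array}{l}
\mbox{either $w=\nu_s$ for some $s$, or}\\
\mbox{for all $j$, $w$ lies below $\nu$ on $R_j$ and $w(v_j)=\nu(v_j)$.}
\end{array}
\end{equation}

When $r\ge2$ the groups $\Gamma_j$ are dense in $\RR$, so one must rule out that the segment stops short of $\nu$.

\begin{Proposition}\label{PropReach}
For every nonzero $f\in R_0$, we have $\nu_s(f)=\nu(f)$ for all $s$ sufficiently close to $s_\infty$.
\end{Proposition}

\begin{proof}
By monotonicity it is enough to find one such $s$. Take a prepared model $\tilde R$ dominating $R_0$, with parameters $\tilde z,\tilde v$, in which $f$ and the $z_i^{(0)}$ are units times monomials in $\tilde z$. Let $w$ be the monomial valuation with $w(\tilde z_i)=\nu(\tilde z_i)$ and $w(\tilde v)=0$. It lies below $\nu$ on $R_0$, and $w(f)=\nu(f)$. We may assume that the second case of (\ref{eqAlt}) holds. Then $w$ dominates every $R_j$. We claim that $s_\infty=\infty$.

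The value group of $w$ is finitely generated, and its residue field is finitely generated over $R_0/m_{R_0}$. Hence the groups $\Gamma_j$ and the residue fields of the $R_j$ are constant for $j\ge j_0$, say. For such $j$ we have $e=1$ in the transform of $R_j$, and $z^{(j)}$ consists of Laurent monomials in $z^{(j_0)}$. Let $\mu_j$ be the Laurent monomial in $z^{(j_0)}$ of value $s_j-s_{j_0}$, and put $y_j=\mu_jv_j$. By our rule for lifting coefficients,
\begin{equation}\label{eqRec}
y_{j+1}=y_j-c_j\mu_{j+1}\mbox{ with }c_j\in R_{j_0},\qquad w(y_j)=w(\mu_{j+1}).
\end{equation}

The valuation $w$ dominates the regular local ring $\tilde R_{(\tilde z)}$, whose parameters have independent values. In an expansion of an element of this ring there is a unique term of least value. By Lemma \ref{LemPerron}, this term divides the others after a monomial transform. So there is a regular local ring $W$ of $K$ dominated by $w$, with $r$ regular parameters of independent values, which contains $R_{j_0}$ and in which the $z^{(j_0)}_i$ are units times monomials. The values of nonzero elements of $W$ form a finitely generated monoid $H\subset\RR_{\ge0}$. A Laurent monomial in $z^{(j_0)}$ with value in $H$ belongs to $W$.

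Now $y_{j_0}\in W$. If $y_j\in W$, then (\ref{eqRec}) gives $\mu_{j+1}\in W$ and $y_{j+1}\in W$. Thus all $s_j-s_{j_0}$ lie in $H$. Bounded subsets of $H$ are finite, so the claim follows.

The bounded function $\nu_s(f)$ must therefore have slope zero on an open subinterval of some $[s_j,s_{j+1}]$. For $s$ in this subinterval, an expansion of $f$ in $R_j$ has a unique term of least $\nu_s$-value, and that term does not involve $v_j$. It is then also the unique term of least $\nu$-value. So $\nu_s(f)=\nu(f)$.
\end{proof}

\subsection{Toric models on the segment.}

Let $s\in\Gamma_\QQ$ with $s_j\le s<s_{j+1}$. Let $\theta_s$ be the generator of the group of Laurent monomials in $z^{(j)},v_j$ of $\nu_s$-value zero in which $v_j$ has positive exponent. Since $s<s_{j+1}$, we have $\nu(\theta_s)>0$.

Identify the space of rational exponents of $z^{(j)}$ with $\Gamma_\QQ$ by means of $\nu$. Let $\tau$ be a positive cone containing $s-s_j$ and the $\nu(z_i^{(j)})$. Then $\tau$ and the exponent of $\theta_s$ span a simplicial cone $\sigma\subset\QQ^{r+1}$ containing $\NN^{r+1}$. Adjoin to $R_j$ the Laurent monomials with exponents in $\sigma$, and localize at the center of $\nu$. Call the resulting model $R_{s,\tau}$.

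All nontrivial adjoined monomials have positive value, and they include the parameters of $R_j$. So they generate the maximal ideal, and $R_{s,\tau}$ is toric. Its monoid is free if $s=s_j$ and $\tau$ is spanned by a basis of $\Gamma_j$. Inverting the rays of $\tau$ in the monoid gives $\ZZ^r\oplus\NN$.

\begin{Lemma}\label{LemUnion}
The union of the rings $R_{s,\tau}$ over all $\tau$ is
$$
D_s=\{a/b\mid a,b\in R_0[1/h_0],\ \nu_s(a)\ge0,\ \nu_s(b)=\nu(b)=0\}.
$$
Given $f\in K^\times$, if $s$ is close to $s_\infty$ and $\tau$ is large, then $f$ is a unit of $R_{s,\tau}$ times a Laurent monomial in $z^{(j)}$.
\end{Lemma}

\begin{proof}
A Laurent monomial has exponent in $\sigma$ for large $\tau$ exactly when its $\nu_s$-value and its exponent of $v_j$ are both nonnegative. By taking expansions we see that the union of the rings before localization is $R_j[1/h_0]\cap V_{\nu_s}$. On this ring $0\le\nu_s\le\nu$. The first assertion now follows from (\ref{eqFrac}).

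For the second we may assume that $f\in R_0$. By Proposition \ref{PropReach}, $\nu_{s_j}(f)=\nu_s(f)=\nu(f)$ when $j$ is large, and this value lies in $\Gamma_j$. Divide $f$ by the Laurent monomial in $z^{(j)}$ of this value. The quotient is in $R_j[1/h_0]\cap V_{\nu_s}$ and has $\nu$-value zero, so it is a unit of $R_{s,\tau}$ for large $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmOne}.}

Choose a prepared model $R_0^*$ of $L$ which dominates $B$ and $R_0$, and in which the $z_i^{(0)}$ are units times monomials in the first $r$ parameters. Inverting $h_0$ in $R_0^*$ is the same as inverting these $r$ parameters. Apply the preceding constructions to $R_0^*$ and $\nu^*$, marking the resulting objects with a star.

\begin{Lemma}\label{LemMap}
There is a continuous nondecreasing function $t\mapsto s(t)$ on $(0,s^*_\infty)$ such that $\nu^*_t|K=\nu_{s(t)}$, and $s(t)\to s_\infty$ as $t\to s_\infty^*$. Moreover, $t\in\Gamma_\QQ$ if and only if $s(t)\in\Gamma_\QQ$.
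\end{Lemma}

\begin{proof}
The valuation $w=\nu_t^*|K$ lies below $\nu$ on $R_0$. In the second case of (\ref{eqAlt}) we would have $w\ge\nu_{s_j}$ on $R_0$ for all $j$, so that $w=\nu$ by Proposition \ref{PropReach}. But $\nu^*_t$ is monomial with positive weights on a model. So it has rational rank $r+1$, or else its residue field is transcendental over $A/m_A$. The same is then true of $w$, and it is not true of $\nu$. Hence $w=\nu_{s(t)}$ for a unique $s(t)$.

For $0\ne f\in R_0$, the function $t\mapsto\nu_{s(t)}(f)=\nu_t^*(f)$ is continuous and nondecreasing, and is eventually equal to $\nu(f)$. For any $s<s'$ there is an $f\in R_0$ with $\nu_s(f)<\nu_{s'}(f)$. It follows that $s(t)$ is nondecreasing, has no jump, and tends to $s_\infty$. The last assertion holds because $\nu_t^*$ and its restriction have the same rational rank.
\end{proof}

Let $t\in\Gamma_\QQ$ be close to $s_\infty^*$ and put $s=s(t)$, with $s_j\le s<s_{j+1}$ and $s^*_k\le t<s^*_{k+1}$. We show that for large $\tau$ the rings
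$$
R=R_{s,\tau},\qquad T=R^*_{t,\tau}
$$
form a triangular pair.

The description in Lemma \ref{LemUnion} gives $D_s\subset D_t^*$. Since $R_j$ is essentially of finite type over $R_0$, the ring $T$ contains $R_j$ and $\theta_s$ for large $\tau$. Choose a sufficiently divisible nonzero element on the $i$-th ray of $\tau$. Let $u_i$ and $x_i$ be the Laurent monomials of this value in $z^{(j)}$ and in $z^{*(k)}$ respectively. Both are units of $T$ times the Laurent monomial in $z^{(0)}$ of the same value. Thus $u_i/x_i\in T^\times$ for $i\le r$.

Put $u_{r+1}=\theta_s$. Every monomial in the chart of $R$ has a power which is a product of $u_1,\ldots,u_{r+1}$. It therefore lies in the normal ring $T$, and $R\subset T$.

The valuation $\nu_t^*$ is nonnegative on $T$ and positive on $I_r$, while $\nu_t^*(\theta_s)=\nu_s(\theta_s)=0$. So $\theta_s$ belongs to $m_T$ but not to $I_r$. The maximal ideal of $T/I_r$ is generated by $\theta^*_t$. Hence
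$$
\theta_s\in T^\times(\theta_t^*)^d+I_r
$$
for some $d\ge1$. Setting $x_{r+1}=(\theta^*_t)^d$ gives (\ref{eqTri}).

The rest of 1) follows from Lemma \ref{LemUnion}, and 3) has already been noted. By Lemma \ref{LemUnion} and its proof, $R[1/h]=R[1/h_0]$ is a localization of $R_0$. There is a nonzero $g\in A$ such that $R_0[1/g]$ is a localization of $A$. By the same lemma we may assume that $g$ is a unit of $R[1/h]$. Then $R[1/h]$ is a localization of $A$. The argument for $T$ and $B$ is the same, which proves 2).

It remains to arrange the type. For type 1, Lemma \ref{LemMap} and the intermediate value theorem give, for every large $j$, a $t$ with $s(t)=s_j$. This $t$ lies in $\Gamma_\QQ$ and tends to $s_\infty^*$ with $j$. Take $\tau$ large and spanned by a basis of $\Gamma_j$, using Lemma \ref{LemPerron}. For type 2, take $t=s_k^*$ with $k$ large, and take $\tau$ large and spanned by a basis of $\Gamma_k^*$.

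Finally suppose that $n=r$. By $\mathrm{LU}(n)$ there are regular models $R_0\subset R_0^*$ whose parameters have independent values, such that $R_0^*$ dominates $B$ and the parameters of $R_0$ are units times monomials in those of $R_0^*$. Form $R$ and $T$ by adjoining to each ring its Laurent monomials with values in $\tau$, and localizing. For large $\tau$ any given nonzero element is a unit times a monomial, because each expansion has a unique term of least value. The preceding verification applies with $\theta_s$ and $\theta_t^*$ omitted. This completes the proof of Theorem \ref{ThmOne}.

\section{Valuations of higher rank}\label{SecHigh}

Suppose that $\nu$ has rank $\ell\ge2$. Let $\omega$ be the valuation of rank $\ell-1$ with which $\nu$ is composite, and let $\pp=\pp_{\ell-1}$ be its center on $A$. A bar denotes residues for $\omega$. The valuation $\nu$ induces a rank one valuation $\bar\nu$ dominating $\bar A=A/\pp$. Models of $\bar A$ are taken with respect to $\bar\nu$. Put $d=\dim A_\pp$ and $r=r_\ell$, so that $\dim\bar A=n-d$.

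We first combine a toric structure on $A_\pp$ with a toric model of $\bar A$. We then do this compatibly in $K$ and $L$.

\subsection{Lifting a toric model.}\label{SubLift}

Suppose that $A_\pp$ is toric, with chart $\varphi_1:P_1\to A_\pp$. Choose $g\in A\setminus\pp$ such that $\varphi_1(P_1\setminus0)$ is contained in $A[1/g]$ and generates $\pp A[1/g]$.

Let $\bar R$ be a toric model of $\bar A$ with chart $\bar\varphi:\bar P\to\bar R$. Suppose that $m_0\in\bar P$ and $\bar h=\bar\varphi(m_0)$ have the following properties: $\bar P+\ZZ m_0\cong\ZZ^r\oplus\NN^{n-d-r}$, and $\bar R[1/\bar h]$ is a localization of $\bar A[1/\bar g]$.

Let $\Sigma$ be the set of elements of $A$ whose residues are units of $\bar R[1/\bar h]$, and put $A^\circ=\Sigma^{-1}A$. Then $g\in\Sigma$ and $A^\circ/\pp A^\circ=\bar R[1/\bar h]$. An element of $A^\circ$ is a unit whenever its residue is. Let $A^+\subset A^\circ$ be the inverse image of $\bar R$. This is a local ring dominated by $\nu$.

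By lifting the images of the standard generators of $\ZZ^r\oplus\NN^{n-d-r}$, we lift $\bar\varphi$ to a homomorphism $\bar P+\ZZ m_0\to A^\circ$. Together with $\varphi_1$ this gives
$$
\varphi:P_1\oplus(\bar P+\ZZ m_0)\to A^\circ .
$$
Put $h=\varphi(0,m_0)$. Let $P$ be the monoid of lattice points of a simplicial cone in $\QQ^d\oplus\QQ^{n-d}$. Call $P$ {\it $k$-admissible} if
\begin{enumerate}
\item[a)] $P\subset P_1\oplus(\bar P+\ZZ m_0)$ and $P\cap(0\oplus\ZZ^{n-d})=\bar P$, and
\item[b)] $(m,-km_0)\in P$ for all nonzero $m\in P_1$.
\end{enumerate}
Condition a) implies that $\varphi(P)\subset A^+$.

\begin{Lemma}\label{LemLift}
For every finite subset $\Phi$ of $A^+$, there are an integer $k$ and a model $C\subset A^+$ containing $\Phi$ and $\varphi(\bar P)$ with the following property. For each $k$-admissible $P$, the model $R=C[\varphi(P)]_\nu$ is toric with chart $\varphi|P$. The map $R\to\bar R$ is surjective, and its kernel is the ideal $J$ generated by $\varphi(P\setminus\bar P)$.
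\end{Lemma}

\begin{proof}
Choose a model $C_0\subset A^+$ which contains $\Phi$, $\varphi(\bar P)$ and $\varphi_1(P_1)$ and maps onto $\bar R$. Let $f_1,\ldots,f_a$ generate the kernel $\mathfrak a$ of $C_0\to\bar R$. Let $I\subset C_0$ be the ideal generated by $\varphi_1(P_1\setminus0)$.

Since $\Sigma^{-1}C_0=A^\circ$ and $IA^\circ=\pp A^\circ$, there is $b\in\Sigma$ with $b\mathfrak a\subset I$. By the definition of $\Sigma$ there are $c\in C_0$ and $e\ge0$ with $cb\equiv h^e$ modulo $\mathfrak a$. Therefore
\begin{equation}\label{eqCon}
h^ef_i\in I+\mathfrak a^2\quad\mbox{for all }i.
\end{equation}
Put $f_i'=f_i/h^e$, which lies in $\pp A^\circ\subset A^+$. Set $C=C_0[f_1',\ldots,f_a']_\nu$ and $k=2e$.

Let $P$ be $k$-admissible and let $\mathfrak b=(f_1',\ldots,f_a')R$. The ring $R/(\mathfrak b+J)$ is a quotient of $C_0/\mathfrak a=\bar R$, so $\mathfrak b+J$ is the kernel of $R\to\bar R$. Dividing (\ref{eqCon}) by $h^{2e}$ and using b) gives $\mathfrak b\subset J+\mathfrak b^2$. By Nakayama's lemma, $\mathfrak b\subset J$. Thus the kernel is $J$. Since $\bar R$ is toric, $m_R$ is generated by $\varphi(P\setminus0)$. Finally $\dim R=n$, because $R$ is a model.
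\end{proof}

\subsection{Lifting a triangular pair.}

\begin{Proposition}\label{PropPair}
Under the hypotheses of Theorem \ref{ThmMain}, for every model $B$ of $L$ there are triangular pairs $(R,T)$ of either type with $T$ dominating $B$.
\end{Proposition}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being Theorem \ref{ThmOne}. Let $\omega^*$ be the coarsening of $\nu^*$ which extends $\omega$, and let $\qq$ be its center on $B$. By induction there is a triangular pair of the required type for $\omega$ and $\omega^*$, dominating $A_\pp$ and $B_\qq$.

By (\ref{eqAlg}), every element of $V_{\omega^*}$ can be multiplied into $V_{\nu^*}$ by an element of $A\setminus\pp$. Adjoining such multiples of generators, we enlarge the models $A\subset B$ so that this pair is $(A_\pp,B_\qq)$ itself. Let $\varphi_1:P_1\to A_\pp$ and $\psi_1:Q_1\to B_\qq$ be its charts. Write (\ref{eqTri}) as
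\begin{equation}\label{eqTop}
u_i=c_ix_i+\sum_l b_{il}\psi_1(m_{il})\qquad(1\le i\le d),
\end{equation}
where $c_i$ is a unit and each $m_{il}$ has a positive coordinate on a ray of index less than $i$.

Choose $g_A\in A\setminus\pp$ and $g_B\in B\setminus\qq$ as in Subsection \ref{SubLift}, with $c_i^{\pm1},b_{il}\in B[1/g_B]$. Apply Theorem \ref{ThmOne} to $A/\pp\subset B/\qq$, with $F$ consisting of the residues of $g_A$, $g_B$ and the $c_i$. We obtain a triangular pair $(\bar R,\bar T)$ of the required type.

The construction of Subsection \ref{SubLift} now applies in both fields, with $m_0$ the exponent of the product of the first $r$ distinguished monomials. It gives rings $A^\circ\subset B^\circ$ and $A^+\subset B^+$, and homomorphisms $\varphi$ and $\psi$. Denote the lifts under $\varphi$ and $\psi$ of the distinguished monomials of $(\bar R,\bar T)$ by $u_{d+1},\ldots,u_n$ and $x_{d+1},\ldots,x_n$. For $\alpha\in\ZZ^r$ write
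$$
u^\alpha=\prod_{j=1}^ru_{d+j}^{\alpha_j},\qquad x^\alpha=\prod_{j=1}^rx_{d+j}^{\alpha_j},
$$
and let ${\bf 1}=(1,\ldots,1)\in\ZZ^r$. By 1) of Theorem \ref{ThmOne}, the quotients $\epsilon_j=u_{d+j}/x_{d+j}$, for $j\le r$, are units of $B^+$.

Raising (\ref{eqTop}) to a power gives a relation of the same form, with coefficients in $B[1/g_B]$. So by 1) of Theorem \ref{ThmOne} we may replace $u_i$ and $x_i$ by powers and assume that
$$
c_i=\gamma_ix^{a_i},\qquad \gamma_i\in(B^+)^\times,\quad a_i\in\ZZ^r.
$$
Fix $e$ such that all $b_{il}x^{e\bf 1}$ lie in $B^+$.

Apply Lemma \ref{LemLift} in $K$ to obtain a model $C$ and an integer $k$. Then apply it in $L$ to obtain $C^*$ and $k^*$, where $C^*$ contains $C$ and the elements $\epsilon_j^{\pm1}$, $\gamma_i^{\pm1}$ and $b_{il}x^{e\bf 1}$. Only now choose sufficiently divisible integers
$$
N_1\gg N_2\gg\cdots\gg N_d\gg0 .
$$
Put $\alpha_i=N_i\bf 1$ for type 1 and $\alpha_i=a_i+N_i\bf 1$ for type 2, and define
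$$
u_i'=u_iu^{-\alpha_i},\qquad x_i'=x_ix^{a_i-\alpha_i}\qquad(1\le i\le d).
$$
Let $P$ be the monoid of lattice points of the cone spanned by the exponents of $u_1',\ldots,u_d',u_{d+1},\ldots,u_n$. Define $Q$ in the same way from $x_1',\ldots,x_d',x_{d+1},\ldots,x_n$.

Condition a) holds for $P$ by construction. A nonzero $m\in P_1$ is a combination of the exponents of $u_1,\ldots,u_d$ with coefficients $\lambda_j\ge0$, which have bounded denominators and are not all zero. Condition b) says that $\sum\lambda_j\alpha_j-k\bf 1$ has nonnegative entries, and this holds when the $N_j$ are large. So $P$ is $k$-admissible. In the same way, $Q$ is $k^*$-admissible. By Lemma \ref{LemLift}, the models
$$
R=C[\varphi(P)]_\nu,\qquad T=C^*[\psi(Q)]_{\nu^*}
$$
are toric.

We verify (\ref{eqTri}). For $i\le d$, equation (\ref{eqTop}) becomes
$$
\epsilon^{\alpha_i}u_i'=\gamma_ix_i'+\sum_l(b_{il}x^{e\bf 1})\,\psi_1(m_{il})x^{-\alpha_i-e\bf 1}.
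$$
Write $m_{il}$ as a combination of the exponents of $x_1,\ldots,x_d$, with coefficients $\lambda_j\ge0$. The exponent of $\psi_1(m_{il})x^{-\alpha_i-e\bf 1}$ has the coordinates $\lambda_j$ on the first $d$ rays of $Q$. On the next $r$ rays its coordinates are the entries of
$$
\sum_{j=1}^d\lambda_j(\alpha_j-a_j)-\alpha_i-e{\bf 1},
$$
and any remaining coordinate is zero. Some $\lambda_j$ with $j<i$ is positive, and $N_j\gg N_i$, so these entries are nonnegative. Thus the monomial belongs to $I_{i-1}$. This proves that $u_i'\in T^\times x_i'+I_{i-1}$.

For $i>d$ we have $u_i\in C\subset T$. The kernel of $T\to\bar T$ is $I_d$ by Lemma \ref{LemLift}, so the required relation lifts from $\bar T$.

Every element of $\varphi(P)$ has a power which is a product of $u_1',\ldots,u_d'$ and $u_{d+1},\ldots,u_n$. Since $T$ is normal, $\varphi(P)\subset T$. Hence $R\subset T$, and $(R,T)$ is a triangular pair.

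Suppose that the type is 1. Then $P_1$ and $\bar P$ are free. Write $u_i=y_i^{e_i}$, where the $y_i$ are the images of the generators of $P_1$. As $e_i$ divides $N_i$, the monoid $P$ is freely generated by the exponents of the $y_iu^{-(N_i/e_i)\bf 1}$ together with the generators of $\bar P$. For type 2 the same argument shows that $Q$ is free.
\end{proof}

\subsection{Proofs of Theorems \ref{ThmMain} and \ref{ThmThree}.}

A pair of type 2 given by Proposition \ref{PropPair} answers (J2), by Lemma \ref{LemOver}. For (J1), apply the proposition in type 1 to the finite family of all extensions of $\nu$ to $L$. We obtain one regular model $R$ such that each extension dominates a toric ring lying over $R$. Every local ring of $L$ lying over $R$ is among these rings. This proves Theorem \ref{ThmMain}.

For Theorem \ref{ThmThree}, pass to a model satisfying (\ref{eqAlg}). Its dimension $\sum n_i$ is at most $3$, so $\mathrm{LU}(n_i)$ holds for all $i$. Since $1\le r_i\le n_i$, the inequality $n_i\le r_i+1$ can fail only if $\ell=1$, $n_1=3$ and $r_1=1$. In that case $\nu$ has rational rank one, and by the dimension formula its residue field is algebraic over that of the original ring. This is excluded by hypothesis, so Theorem \ref{ThmMain} applies.

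\end{document}
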